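\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Av}{\mathrm{Av}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Counting integer partitions that avoid a large pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partition contains a pattern $\mu$ if deleting rows and columns from its Ferrers board can leave the board of $\mu$. Bloom and McNew found the asymptotic number of partitions of $n$ that avoid a fixed pattern. We give an asymptotic formula that is uniform in both $n$ and $\mu$: the pattern may have any shape and may grow at any rate. We also give such a formula for the partitions that contain $\mu$.

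Every large pattern has a sharp threshold, given by an explicit equation, at which it starts to appear in a random partition, and we determine the probability of appearance throughout the critical window. These results extend the theorems of Erd\H{o}s and Lehner, of Szekeres, and of Goh and Schmutz from single rows and staircases to all patterns.
\end{abstract}

\section{Introduction}

Following Bloom and Saracino \cite{BS1}, a partition $\lambda$ \emph{contains} a partition $\mu$ if we can delete rows and columns from the Ferrers board of $\lambda$, close up the gaps, and be left with the board of $\mu$. Otherwise $\lambda$ \emph{avoids} $\mu$. Let $\Av_n(\mu)$ be the set of partitions of $n$ that avoid $\mu$, and let $p(n)$ be the number of all partitions of $n$.

Several classical statistics are special cases. A partition avoids the row $(k)$ when its parts are less than $k$. It avoids the staircase $(\ell,\ell-1,\dots,1)$ when it has fewer than $\ell$ distinct part sizes. It avoids the $d\times d$ square when its Durfee square has side less than $d$.

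Bloom and McNew \cite{BM} found the asymptotics of $|\Av_n(\mu)|$ for each fixed $\mu$. In that range the count is bounded by a power of $n$, whereas it equals $p(n)$ for $n<|\mu|$. Our aim is to find $|\Av_n(\mu)|$ everywhere between these two extremes, for patterns of every shape.

We first locate the transition. Let $\tau=\tau(\mu)$ be the unique positive solution of
\begin{equation}\label{eq:tau}
(e^\tau-1)^2\sum_{(i,j)\in\mu}e^{\tau(i+j-2)}=1,\qquad\text{and put}\qquad N=N(\mu)=\frac{\pi^2}{6\tau^2}.
\end{equation}
The sum runs over the boxes of $\mu$. Theorem~\ref{thm:threshold} says that, as $|\mu|\to\infty$, almost all partitions of $n$ avoid $\mu$ if $n\le(1-\varepsilon)N$, and almost all contain $\mu$ if $n\geq(1+\varepsilon)N$. Table~\ref{tab} lists some examples.

As recalled in Section~\ref{sec:background}, we may assume that $\mu$ is \emph{strict}, meaning that its parts are distinct. Throughout, $\mu$ has $\ell$ parts and largest part $k$, and
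\[
d_i=\mu_{\ell+1-i}-i,\qquad 0\le d_1\le\dots\le d_\ell=h:=k-\ell .
\]
For $t>0$ and $0\le w<1$ write $q=e^{-t}$, $\zeta=1-wq^h$, and
\begin{equation}\label{eq:S}
S(t,w)=nt-\sum_{a\geq1}\log(1-q^a)+\sum_{a>h}\log(1-wq^a)-\sum_{i=1}^{\ell}\log(1-wq^{h-d_i}).
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that as $|\mu|\to\infty$, uniformly for all $n\geq N/2$,
\begin{equation}\label{eq:main}
|\Av_n(\mu)|\sim\frac{e^{S}}{\sqrt{2\pi S_{tt}}}\;\E\big[\zeta^{\lceil Y\rceil};\,Y>0\big].
\end{equation}
Here everything is evaluated at a minimum of $S$, and $Y$ is an explicit sum of a normal variable and $\ell$ exponential variables (Definition~\ref{def:Y}). For $n<N/2$ the count is asymptotic to $p(n)$. Together with \cite{BM}, which treats fixed $\mu$, this gives the asymptotics of $|\Av_n(\mu)|$ in every range of $n$ and $\mu$. The hypothesis $|\mu|\to\infty$ cannot be dropped from \eqref{eq:main}, since for a fixed staircase the count oscillates with the divisors of $n$. Our proof does not give a rate of convergence.

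In Section~\ref{sec:gf} we express the generating function of $\Av_n(\mu)$ through a sum of independent random variables, and we deduce a closed formula for it. Section~\ref{sec:asymptotics} proves \eqref{eq:main}, the threshold, and the limit law in the critical window (Theorem~\ref{thm:window}). Section~\ref{sec:contain} treats the opposite tail. It gives the asymptotic number of partitions that contain $\mu$ when these are rare, assuming only that $n-|\mu|\to\infty$.

\section{Background}\label{sec:background}

Two partitions are \emph{rook equivalent} if their boards have the same rook polynomial. Foata and Sch\"utzenberger \cite{FS} proved that this happens exactly when the multisets $\{\mu_i+i:i\geq1\}$ agree, and that each class contains one strict partition. Bloom and Saracino proved that rook equivalent patterns have the same counts $|\Av_n(\mu)|$ for all $n$ \cite{BS1}, and later the converse \cite{BS2}. Summing along rows turns the left side of \eqref{eq:tau} into $(e^\tau-1)\sum_i(e^{\tau(\mu_i+i-1)}-e^{\tau(i-1)})$. So $\tau$, like $|\mu|$, depends only on the rook equivalence class, and we lose nothing by taking $\mu$ strict. Equation \eqref{eq:tau} then reads
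\begin{equation}\label{eq:tau2}
\sum_{i=1}^\ell e^{\tau d_i}=\frac1{e^\tau-1}.
\end{equation}
As $|\mu|\to\infty$ this gives $\tau\to0$. It also gives $k\gg1/\tau$, since either $\tau h\geq1$ or $\ell\gg1/\tau$.

For fixed strict $\mu$ with $k\geq4$, the asymptotic formulas of \cite{BM} have order $n^{k-2}\log^{c-1}n$, where $c$ is the number of $i$ with $d_i=h$. Fixed staircases go back to MacMahon \cite{Mac} and Andrews \cite{And}.

The results we know for growing patterns concern special families. For rows, Erd\H{o}s and Lehner \cite{EL} found a Gumbel law at the threshold. Szekeres \cite{Sz} found a uniform asymptotic formula, which was reproved by Canfield \cite{Can} and, for $k\gg\sqrt n$, by Romik \cite{Rom}. For staircases, Goh and Schmutz \cite{GS} found a normal law, and Hwang \cite{Hw} proved local limit theorems with large deviations of Cram\'er type. Canfield, Corteel and Savage \cite{CCS} counted partitions by Durfee square when its side has order $\sqrt n$. For rectangles, \eqref{eq:tau} becomes the equation of the limit shape of a random partition \cite{Ver}.

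We use Fristedt's model of random partitions \cite{Fri}. The plan of tilting the measure and then proving a local limit theorem is that of \cite{Rom,MPP}. When $Y$ is normal, \eqref{eq:main} has the form of a double saddle point approximation as in \cite{Sko}. In general the limits of $Y$ are the P\'olya frequency laws of Schoenberg \cite{Sch}.

Finally, let $P(q)=\prod_{a\geq1}(1-q^a)^{-1}$, and let $t_n$ solve $\sum_a a/(e^{ta}-1)=n$. Then $t_n\sim\pi/\sqrt{6n}$. We use the Hardy--Ramanujan formula in its saddle point form: at $t=t_n$,
\begin{equation}\label{eq:HR}
p(n)\sim\frac{e^{nt}P(q)}{\sqrt{2\pi\sigma^2}},\qquad \sigma^2=\partial_t^2\log P(q)\sim\frac{\pi^2}{3t^3}.
\end{equation}

\section{Generating functions of strict partitions}\label{sec:gf}

Let $F(z)=\sum_{n\geq0}|\Av_n(\mu)|z^n$, counting the empty partition. In Fristedt's model $\lambda$ has probability $q^{|\lambda|}/P(q)$. The multiplicities of the sizes $s=1,2,\dots$ are then independent and geometric, and $s$ occurs as a part with probability $q^s$.

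\begin{definition}
The \emph{scan} of $\lambda$ visits the sizes $1,2,\dots$ in order, in stages $i=1,\dots,\ell$. In stage $i$ it first \emph{skips} $d_i-d_{i-1}$ sizes, where $d_0=0$. It then \emph{tests} sizes until it finds one that occurs in $\lambda$. That size is a \emph{hit}, and it ends the stage. The scan \emph{finishes} if it makes $\ell$ hits.
\end{definition}

\begin{example}
For $\mu=(5,2)$ we have $(d_1,d_2)=(1,3)$. The scan of $(7,4,3,1)$ skips $1$, tests $2$, hits $3$, skips $4$ and $5$, tests $6$, and hits $7$.
\end{example}

\begin{theorem}\label{thm:delta}
Let $G_1,\dots,G_\ell,B_1,B_2,\dots$ be independent, where $G_i$ is geometric on $\{1,2,\dots\}$ with mean $q^{-d_i}$ and $B_j$ is Bernoulli with mean $q^j$. Put $\Delta=\sum_iG_i-\sum_jB_j$. Then
\[
F(q)=P(q)\Pr(\Delta>0).
\]
\end{theorem}

\begin{proof}
The gaps between successive parts of $\mu$ are $1+d_i-d_{i-1}$. So $\lambda$ contains $\mu$ exactly when it has part sizes $s_1<\dots<s_\ell$ with $s_i-s_{i-1}\geq1+d_i-d_{i-1}$, where $s_0=0$. The scan chooses each $s_i$ as small as possible, so $\lambda$ contains $\mu$ exactly when the scan finishes.

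If the $j$th test takes place in stage $i$, it examines the size $j+d_i$. Given the earlier tests, it succeeds with probability $q^j\cdot q^{d_i}$. We get the same law by declaring the $j$th test a success when $B_j=1$ and $B_1+\dots+B_j=G_1+\dots+G_i$, because $G_i$ is memoryless. In this model the scan finishes exactly when $\Delta\le0$.
\end{proof}

From now on we regard the record of the scan as a function of the $B_j$ and $G_i$, as in this proof. For $|\zeta|>1-q^h$, independence gives
\begin{equation}\label{eq:Gamma}
\Gamma:=\E\,\zeta^{-\Delta}=\frac{\prod_{j\geq1}\big(1-(1-\zeta)q^j\big)}{\prod_{i=1}^\ell\big(1-(1-\zeta)q^{-d_i}\big)}.
\end{equation}

\begin{theorem}\label{thm:closed}
Let $u_a=z^a/(1-z^a)$ for nonzero integers $a$, and let $c_d$ be the number of $i$ with $d_i=d$. For $|z|<1$,
\[
F(z)=\sum_{d:\,c_d>0}\ \prod_{a=1}^d(1+u_a)\prod_{i:\,d_i\ne d}(1+u_{d-d_i})\cdot[y^{c_d-1}]\,\frac{\prod_{a>d}(1+yu_a)}{(1-y)\prod_{i:\,d_i\neq d}(1+yu_{d-d_i})}.
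\]
\end{theorem}

\begin{proof}
By analytic continuation we may take $z=q$. We have $\Pr(\Delta>0)=\frac1{2\pi i}\oint\Gamma\,d\zeta/(1-\zeta)$ on a circle about $0$ whose radius lies between $1-q^h$ and $1$. The poles inside are the points $1-q^{d}$ with $c_d>0$. Near such a point put $1-\zeta=q^d(1-y)$. Then $d\zeta/(1-\zeta)=dy/(1-y)$. Each factor of \eqref{eq:Gamma} takes the form $1-(1-y)q^a$, which equals $(1-q^a)(1+yu_a)$ if $a\neq0$ and $y$ if $a=0$. Multiplying the residue by $P(q)$ gives the stated term.
\end{proof}

\begin{example}
For $\mu=(2,1)$ the formula gives $1+\sum_{a\geq1}u_a$. For $\mu=(5,2)$ it gives
\[
F(z)=\frac1{(1-z)(1-z^2)^2(1-z^3)}-\frac{z^2}{(1-z)(1-z^2)}.
\]
\end{example}

\begin{remark}
Bloom and McNew noticed the numbers $\mu_j+j$ in their leading constants and left their role open. They enter through the term $d=h$, which has the factors $1/(1-z^{h-d_i})$. The numbers $h-d_i$ are the differences $(\mu_1+1)-(\mu_j+j)$.
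\end{remark}

\section{Asymptotics of $\Av_n(\mu)$}\label{sec:asymptotics}

For real $\zeta>1-q^h$, let $\Pr^*$ be the measure with density $\zeta^{-\Delta}/\Gamma$. Under it the $B_j$ and $G_i$ are still independent Bernoulli and geometric variables, now with means
\[
p_j=\frac{\zeta}{\zeta+q^{-j}-1},\qquad x_i=\frac{\zeta}{\zeta+q^{d_i}-1}.
\]
Note that $x_1\le\dots\le x_\ell$. Put $A=\sum_jp_j$ and $v_i=x_i(x_i-1)$. The mean and variance of $\Delta$ under $\Pr^*$ are
\[
m=\sum_ix_i-A,\qquad V=\sum_iv_i+\sum_jp_j(1-p_j).
\]
In this section $\zeta=1-wq^h$, and all of these quantities are functions of $(t,w)$. The function \eqref{eq:S} is $S=nt+\log P(q)+\log\Gamma$. Hence $S_w=q^hm/\zeta$ and
\begin{equation}\label{eq:tilt}
F(q)q^{-n}=e^S\,\E^*[\zeta^\Delta;\,\Delta>0].
\end{equation}

The variable $Y$ imitates $\Delta$, with its variance reduced to account for the condition $|\lambda|=n$.

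\begin{definition}\label{def:Y}
Put $\sigma^2=S_{tt}$ and $W=V-m_t^2/\sigma^2$, where the derivatives are taken with $w$ fixed. Writing $x_+=\max(x,0)$, define $y_0,\dots,y_\ell\geq0$ by
\[
y_0^2=\Big(W-\sum_jv_j\Big)_+,\qquad y_i^2=\min\Big(v_i,\Big(W-\sum_{j>i}v_j\Big)_+\Big)\quad(1\le i\le\ell).
\]
Let $Z$ be standard normal and let $E_1,E_2,\dots$ be exponential with mean $1$, all independent. Set
\[
Y=m+y_0Z+\sum_{i=1}^\ell y_i(E_i-1).
\]
Thus $Y$ has mean $m$ and variance $W_+$.
\end{definition}

The function $S$ attains a minimum on $t>0$, $0\le w<1$. Indeed $S\geq nt-\log(1-w)$, and $S\to\infty$ as $t\to0$ with $w$ bounded away from $1$. The next three theorems hold along every sequence of pairs $(n,\mu)$ satisfying their hypotheses, so they are uniform.

\begin{theorem}\label{thm:main}
Let $|\mu|\to\infty$ and $n\geq N/2$. At any point $(t,w)$ where $S$ attains its minimum,
\[
|\Av_n(\mu)|\sim\frac{e^S}{\sqrt{2\pi}\,\sigma}\,\E\big[\zeta^{\lceil Y\rceil};\,Y>0\big].
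\]
\end{theorem}

\begin{theorem}\label{thm:window}
Let $|\mu|\to\infty$ and $N/2\le n\le2N$. With $Y$ evaluated at $(t,w)=(t_n,0)$,
\[
|\Av_n(\mu)|/p(n)=\Pr(Y>0)+o(1).
\]
\end{theorem}

\begin{theorem}\label{thm:threshold}
Fix $0<\varepsilon<1$ and let $|\mu|\to\infty$. Then $|\Av_n(\mu)|/p(n)$ tends to $1$ if $n\le(1-\varepsilon)N$, and to $0$ if $n\geq(1+\varepsilon)N$.
\end{theorem}

To prove the first two theorems we consider two regimes.
\begin{itemize}
\item[(I)] $n\geq N/2$ and $(t,w)$ is a minimum of $S$ with $w>0$. Then $S_t=0$ and $m=0$.
\item[(II)] $N/2\le n\le2N$ and $(t,w)=(t_n,0)$. Then $S_t=0$, and eventually $\tau/2\le t\le2\tau$.
\end{itemize}
A minimum with $w=0$ has $t=t_n$ and $m\geq0$. By \eqref{eq:tau2} this forces $t_n\geq\tau$, so it falls under (II).

It suffices to show that every sequence has a subsequence along which the conclusion holds. We therefore pass to subsequences freely and stay in one regime. Implied constants may depend on the sequence, and $c$ denotes a small positive constant. We put
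\[
K=\min(k,1/t),\qquad b=\sqrt K/t,\qquad L=\log(1/t).
\]
Here $b$ is the scale on which the weight of a random $\mu$-avoiding partition fluctuates. Subsections~\ref{ss:saddle} and~\ref{ss:local} estimate $F$ at real points near $q$, Subsection~\ref{ss:circle} bounds $F$ on the circle $|z|=q$, and Subsection~\ref{ss:proofs} combines the two.

\subsection{Estimates at the saddle point}\label{ss:saddle}

\begin{lemma}\label{lem:sizes}
In both regimes $t\to0$ and $K\to\infty$, and the following hold.
\begin{itemize}
\item[(a)] $\sum_i(1+td_i)^4\ll K$ and $th\ll\log K$. In particular $\ell\ll K$.
\item[(b)] $\sum_je^{tj/2}p_j\ll A$ and $\sum_{j\le1/t}p_j\geq A/2$.
\item[(c)] $K\ll A\ll V$, $\ \sum_ix_i^2\ll V$, and $A\ll\sqrt{KV}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\zeta\le1$, we have $p_j\le q^j$ and $x_i\geq e^{td_i}$. In (I) it follows that $\ell\le\sum e^{td_i}\le A\le1/t$. The equation $S_t=0$ then gives $n\le\pi^2/(6t^2)+\ell/t\ll t^{-2}$, so $t\to0$. In (II) we have $t\asymp\tau\to0$ and $K\asymp A\asymp1/t$. Using \eqref{eq:tau2}, in both regimes $\sum_ie^{td_i/2}\ll1/t$. Hence $\ell\ll K$, which proves (a) if $th\le1$. If $th>1$ then $K=1/t$, and the same bound proves (a).

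The ratio $p_j/q^j$ is nonincreasing. So the distribution $p_j/A$ is stochastically dominated by the distribution $(1-q)q^{j-1}$, and (b) follows.

For $j\le\min(h,1/t)$ we have $\zeta\geq1-q^j$, so $p_j\geq1/(1+e)$. As $A\geq\ell$ in (I), we get $A\gg K$. Suppose exactly $r$ of the $p_j$ exceed $1/2$. Then $e^{tr}<1+\zeta$, so $e^{2tr}-1<3\zeta$ and $p_j>1/4$ for $j\le2r$. Therefore $A\le5\sum_{j>r}p_j\le10V$. Next, $x_i^2\le2v_i+1$ gives $\sum x_i^2\ll V$. The last bound follows from $A=\sum x_i$ and Cauchy--Schwarz in (I), and from $A\asymp K$ in (II).
\end{proof}

\begin{lemma}\label{lem:vary}
In both regimes $\sigma\ll b$ and $m_t\ll b\sqrt V$. Fix a real $\beta$, let $t'=t-\beta/b$, and let primes denote values at $(t',w)$. Then
\[
S'=S+\frac{\sigma^2\beta^2}{2b^2}+o(1),\qquad m'=m-\frac{\beta m_t}{b}+o(\sqrt V),\qquad \sum_i|v_i'-v_i|+\sum_j|p_j'-p_j|=o(V).
\]
Moreover $\zeta$ and $1-\zeta$ change by factors $1+o(1)$.
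\end{lemma}

\begin{proof}
Let $\psi_w(x)=-\log(1-we^{-x})=\sum_{j\geq1}w^je^{-jx}/j$. Differentiating the series and using $1-w^j\le j(1-w)$ gives, for $r=1,2,3$,
\begin{equation}\label{eq:psi}
x^r|\psi_w^{(r)}(x)|\ll e^{-2x/3},\qquad x^r|(\psi_1-\psi_w)^{(r)}(x)|\ll\min\Big(1,\frac{1-w}x\Big)e^{-2x/3}.
\end{equation}
All derivative bounds below hold on the whole interval between $t$ and $t'$, which has length $O(t/\sqrt K)$. Write
\[
S=nt+\sum_{a\le h}\psi_1(ta)+\sum_{a>h}(\psi_1-\psi_w)(ta)+\sum_i\psi_w(t(h-d_i)).
\]
We claim that $t^r\partial_t^rS\ll K$ for $r=2,3$. This is immediate from \eqref{eq:psi} when $K\asymp1/t$, so assume that we are in (I) with $k<1/t$. The first and third sums contribute $O(k)$. For $a>h$,
\[
\min\Big(1,\frac{1-w}{ta}\Big)\le2e^{ta}\frac{1-w}{e^{ta}-w}=2e^{ta}\frac{p_{a-h}}{x_\ell}.
\]
By Lemma~\ref{lem:sizes}(b) the second sum contributes $O(A/x_\ell)=O(\ell)$. This proves the claim. With Taylor's theorem and $S_t=0$, it gives the statements about $\sigma$ and $S'$.

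Next, $x_i=R_{h-d_i}$ and $p_j=R_{h+j}$, where $\log R_a=t(h-a)+\psi_w(ta)-\psi_w(th)$. By \eqref{eq:psi},
\[
t^r\partial_t^rR_a\ll(1+t|a-h|)^rR_a\qquad(r=1,2),
\]
and on our interval $R_a$ changes by a factor $\exp\big(O((1+t|a-h|)/\sqrt K)\big)$. By Lemma~\ref{lem:sizes} we get $x_i'\sim x_i$ uniformly, so $\sum|v_i'-v_i|=o(\sum x_i^2)=o(V)$, and $\sum|p_j'-p_j|\ll A/\sqrt K$. By the same lemma and Cauchy--Schwarz,
\[
t^r\partial_t^rm\ll\sum_i(1+td_i)^2x_i+\sum_je^{tj/2}p_j\ll\sqrt{KV}\qquad(r=1,2).
\]
This gives the statements about $m_t$ and $m'$. Finally, $0\le\partial_t\log\zeta\le1/t$ and $h|t'-t|\ll(\log K)/\sqrt K$.
\end{proof}

\subsection{A local limit lemma}\label{ss:local}

By Lemma~\ref{lem:sizes}, $V\to\infty$. Passing to a subsequence, we may assume that
\[
(1-\zeta)\sqrt V\to\omega\in[0,\infty],\qquad \sqrt{v_{\ell+1-a}/V}\to\xi_a\quad(a=1,2,\dots),
\]
where $v_i=0$ for $i\le0$. Then $\sum\xi_a^2\le1$, and we define $\gamma_0\geq0$ by $\gamma_0^2=1-\sum\xi_a^2$.

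If $\omega<\infty$, put $\Omega=1$ and $\chi(y)=e^{-\omega y}\mathbf 1_{y>0}$. If $\omega=\infty$, put $\Omega=\zeta/((1-\zeta)\sqrt V)$ and let $\chi$ be the unit mass at $0$. For $\gamma\geq0$ let
\[
Y_\gamma=\gamma Z+\sum_{a\geq1}\xi_a(E_a-1),
\]
and let $H_\gamma$ be the convolution of $\chi$ with the law of $-Y_\gamma$.

Suppose $Y_\gamma$ is not identically zero. Log-concavity is preserved by convolution and by weak limits, so $Y_\gamma$ has a log-concave density and $H_\gamma$ is a bounded log-concave function. It is continuous, except at $y=\xi_1$ when $\omega=\infty$ and $\gamma=\xi_2=0$. Since $Y_\gamma$ has mean zero, $H_\gamma(0)>0$. Since $Y_\gamma$ is unbounded above, $H_\gamma$ is positive everywhere if $\omega=0$.

\begin{lemma}\label{lem:local}
Along the sequence, let $T$ be either a sum of geometric variables minus a sum of Bernoulli variables, or a constant plus a normal variable plus a sum of exponential variables, with all summands independent. Suppose that $\E T/\sqrt V\to y$ and $\operatorname{Var}T/V\to\gamma^2+\sum\xi_a^2>0$. Suppose also that, for each $a$, the $a$th largest variance of a geometric or exponential summand is $(\xi_a^2+o(1))V$. If $H_\gamma$ is continuous at $y$, then
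\[
\E\big[\zeta^{\lceil T\rceil};\,T>0\big]=\Omega\,\big(H_\gamma(y)+o(1)\big).
\]
\end{lemma}

\begin{proof}
Center the summands and divide them by $\sqrt V$. The $r$ largest geometric or exponential summands converge in law to the variables $\xi_a(E_a-1)$, $a\le r$. Before scaling, each remaining nonnormal summand of variance $v$ has third absolute central moment $O(v+v^{3/2})$. So the characteristic function at $u$ of the scaled remainder differs from that of a normal variable with the same variance by $O(|u|^3(\xi_{r+1}+o(1)))$. Letting $r\to\infty$ shows that $T/\sqrt V\to y+Y_\gamma$ in law. This proves the lemma when $\omega<\infty$.

If $\omega=\infty$, the probability weights $(1-\zeta)\zeta^{j-1}$, $j\geq1$, are concentrated on $j=o(\sqrt V)$. It is then enough to show that $\sqrt V\Pr(\lceil T\rceil=j)$ is bounded, and tends to $H_\gamma(y)$ when $j=o(\sqrt V)$. If $\gamma=\xi_2=0$, then $T$ is one geometric or exponential variable plus an independent variable of variance $o(V)$. The claim follows by conditioning on the latter.

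Otherwise, split the normal summand, if there is one, into two independent halves. A summand of variance $v$ has characteristic function of modulus at most $(1+cvu^2)^{-1/2}$. This holds for $|u|\le\pi$ in the discrete case and for all $u$ in the continuous case. The share of $\operatorname{Var}T$ carried by any one summand is bounded away from $1$, so the sum of the pairwise products of the variances is $\gg V^2$. The characteristic function of $T/\sqrt V$ is therefore $O(1/(1+u^2))$ on the range needed for Fourier inversion. Dominated convergence proves the claim.
\end{proof}

In particular, in regime (I) we have $F(q)\asymp P(q)\Gamma\Omega$.

\subsection{Estimates on the circle}\label{ss:circle}

In this subsection $z=qe^{i\theta}$ with $|\theta|\le\pi$.

\begin{lemma}\label{lem:cf}
Either assume \textup{(I)} and put $F^*=F(q)$, or assume that $w=0$, $t\to0$ and $k\gg1/t$, and put $F^*=P(q)$. Then
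\[
|F(z)|\ll F^*\big(e^{-cb^2\theta^2}+e^{-cK}\big).
\]
\end{lemma}

\begin{proof}
Let $\eta=\min(1,|\theta|/t)$. Call a size $s\le1/t$ \emph{good} if $|\sin(\theta s/2)|\geq\eta ts/10$. For every integer $x\le1/t$, at least $x/5$ of the sizes $s\le x$ are good. Indeed, all of them are good if $x\le\pi/|\theta|$. If $x>\pi/|\theta|$, then $\sum_{s\le x}\cos\theta s\le x/2$, so $\sum_{s\le x}\sin^2(\theta s/2)\geq x/4$, and at least $x/5$ terms are at least $1/100$.

Given the record of the scan, the multiplicities in $\lambda$ are independent. A size $s$ that is skipped or hit contributes to the conditional expectation of $e^{i\theta|\lambda|}$ a factor of modulus
\[
\frac{1-q^s}{|1-z^s|}=\Big(1+\frac{\sin^2(\theta s/2)}{\sinh^2(ts/2)}\Big)^{-1/2}.
\]
This is at most $e^{-c\eta^2}$ if $s$ is good. Let $\B$ be the event that fewer than $K/500$ good sizes are skipped or are among the first $\ell-1$ hits. Then
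\begin{equation}\label{eq:split}
|F(z)|\le F(q)e^{-cK\eta^2}+P(q)\,\Gamma\,\E^*[\zeta^\Delta;\,\B,\ \Delta>0].
\end{equation}
We will show that $\Pr^*(\B)\ll e^{-cK}$. If $w=0$, this finishes the proof. In (I), note that $\B$ does not depend on $G_\ell$, whose point probabilities are at most $1/x_\ell$. Also $V\le\sum x_i^2\le\ell x_\ell^2$. So the expectation in \eqref{eq:split} is at most
\[
{\Pr}^*(\B)\min\Big(1,\frac{\zeta}{(1-\zeta)x_\ell}\Big)\le\sqrt\ell\,\Omega\,{\Pr}^*(\B),
\]
and the lemma follows from $F(q)\asymp P(q)\Gamma\Omega$.

Run the scan under $\Pr^*$. Suppose it reaches the size $s$ after $j-1$ tests and $d$ skips, so that $s=j+d$. Put
\[
\pi_s=p_j\,\frac{q^d-wq^h}{\zeta}=1-\frac{1-q^s}{1-wq^{h+j}}.
\]
Put $\pi_s=0$ if the scan has already finished. Then $\pi_s$ is determined by the past and is nonincreasing in $s$. If $s$ is tested, it is hit with conditional probability $\pi_s$. In stage $i$ we have $\pi_s\geq p_s/x_i$. Let $\Lambda=\sum_{s\le1/t}\pi_s$.

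We use the following standard fact. If $I_s$ are adapted indicators with conditional means $\bar I_s$, then $\exp(\alpha\sum I_s-(e^\alpha-1)\sum\bar I_s)$ has expectation at most $1$ for each real $\alpha$. We first show that $\Pr^*(\Lambda\le K/20)\le e^{-K/8}$.

\medskip\noindent\textbf{Case 1:} $h\geq K/2$. For $s\le K/4$ the scan has not finished, and $\pi_s\geq1-(1-q^s)/(1-q^{2s})\geq1/3$. So $\Lambda>K/20$ always.

\medskip\noindent\textbf{Case 2:} $h<K/2$. Then $\ell>K/2$. Suppose there are fewer than $K/4$ hits among the sizes $s\le1/t$. Each of these sizes is then visited in a stage $i$ with $\ell-i+1>K/4$. In (I) this gives $A=\sum_jx_j\geq Kx_i/4$. The inequality $A\geq Kx_i/4$ also holds if $w=0$, because then $x_i<2$ and $A\geq1/(2t)$. By Lemma~\ref{lem:sizes}(b), which is trivial for $w=0$, we get $\Lambda\geq K/8$. So $\Lambda\le K/20$ forces at least $K/4$ hits. By the fact above with $\alpha=1$, this has probability at most $e^{-K/8}$.

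\medskip
Since $\pi_s$ is nonincreasing, partial summation gives $\sum_{s\text{ good}}\pi_s\geq\Lambda/5$. Each size $s$ is skipped or hit with conditional probability at least $\pi_s$. Now take $\alpha=-1$. The probability that $\Lambda>K/20$, but at most $K/400$ good sizes are skipped or hit, is at most $e^{-K/400}$. Hence $\Pr^*(\B)\ll e^{-cK}$.
\end{proof}

When $k$ grows very slowly, the term $e^{-cK}$ is too large to integrate over the whole circle. In that range we use the cancellation in Theorem~\ref{thm:closed}. For $s\geq1$ put $\|s\|=ts+\operatorname{dist}(\theta s,2\pi\mathbb Z)$, and let $D=D(\theta)=\min_s\|s\|/t$. Dirichlet's approximation theorem gives $1\le D\ll t^{-1/2}$. The set of $\theta$ with $D\le x$ has measure at most $2x^2t$.

\begin{lemma}\label{lem:minor}
Let $k\to\infty$ with $k\le L^2$ and $t\to0$. Then $|F(z)|\le F(q)D^{-3}$ whenever $D\geq k^8$.
\end{lemma}

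\begin{proof}
The lattice $\{(ts,\theta s-2\pi a):s,a\in\mathbb Z\}$ has covolume $2\pi t$, and its shortest vector has length $\gg Dt$. So it has $O(y/(Dt)+y^2/t)$ nonzero points of length at most $y$. Since $|1-z^s|\gg\min(1,\|s\|)$, the $j$th largest of the numbers $1/|1-z^s|$ is
\[
\ll\frac1{jDt}+\frac1{\sqrt{jt}}+1.
\]
By rearrangement and Clausen's identity $\sum_su_s=\sum_sz^{s^2}(1+z^s)/(1-z^s)$,
\[
\sum_{s\geq1}|u_s|^2\ll\frac1{(Dt)^2}+\frac Lt,\qquad\Big|\sum_{s\geq1}u_s\Big|\ll\frac L{Dt}+t^{-3/4}.
\]
Let $C$ denote large constants, and let $U=C/(t\sqrt D)\geq1$. The two sums are at most $U^2$ and $UL$, respectively. Also $|u_a|,|1+u_a|\le2U$ for all $a\ne0$, since $u_{-a}=-1-u_a$.

Because $|1+x|\le\exp(\operatorname{Re}x+|x|^2/2)$, each function of $y$ in Theorem~\ref{thm:closed} is at most $C^k$ in modulus on $|y|=1/(4UL)$. By Cauchy's estimate, the term indexed by $d$ is at most $C^kU^{d+\ell-1}L^{c_d-1}$. Writing $r=c_h$, we get
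\[
|F(z)|\le C^k\big(U^{k-1}L^{r-1}+U^{k-2}L^k\big).
\]

The $r$ largest parts of $\mu$ all exceed $k-r$. So a partition avoids $\mu$ if its part sizes are $1,\dots,k-r$ together with $r-1$ larger ones. Hence
\[
F(q)\geq\prod_{s\le k-r}\frac{q^s}{1-q^s}\cdot\frac1{(r-1)!}\Big(\sum_{s\geq k}\frac{q^s}{1-q^s}\Big)^{r-1}\geq(Ck)^{-k}t^{1-k}L^{r-1}.
\]
Since $tL^k=e^{-L}L^k\le k^k$, we conclude that $|F(z)|/F(q)\le(Ck)^{2k}D^{-(k-2)/2}$. For $D\geq k^8$ and large $k$, this is at most $D^{-3}$.
\end{proof}

\begin{corollary}\label{cor:tail}
Under the hypotheses of Lemma~\ref{lem:cf}, for each fixed $R\geq1$,
\[
b\int_{R/b\le|\theta|\le\pi}|F(z)|\,d\theta\ll\big(e^{-cR^2}+o(1)\big)F^*.
\]
\end{corollary}

\begin{proof}
If $K\geq L^2$, then $be^{-cK}\to0$ and Lemma~\ref{lem:cf} suffices. Otherwise $K=k<L^2$. Use Lemma~\ref{lem:cf} where $D<k^8$ and Lemma~\ref{lem:minor} elsewhere. Apart from the Gaussian term, the integral of $|F(z)|/F^*$ is $O(k^{16}te^{-ck}+tk^{-8})=o(1/b)$.
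\end{proof}

\begin{corollary}\label{cor:01}
Let $n\to\infty$, $t=t_n$ and $k\gg1/t$. If $F(q)/P(q)\to\iota\in\{0,1\}$, then $|\Av_n(\mu)|/p(n)\to\iota$.
\end{corollary}

\begin{proof}
Apply Cauchy's formula to $F-\iota P$. Its coefficients have one sign, so it is $o(P(q))$ on the circle. For $|\theta|\geq R/b$ use Corollary~\ref{cor:tail}. That bound also holds for $P(z)$, since there are $\gg K$ good sizes. Letting $R\to\infty$, the coefficient of $z^n$ is $o(q^{-n}P(q)/b)$, which is $o(p(n))$ by \eqref{eq:HR}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main}, \ref{thm:window} and \ref{thm:threshold}}\label{ss:proofs}

The last lemma shows that conditioning on $|\lambda|=n$ removes variance only from the normal part of the limit law. Let $\varphi_\rho$ be the centered normal law of variance $\rho^2$.

\begin{lemma}\label{lem:deconv}
Suppose $H_{\gamma_0}=J*\varphi_\rho$ almost everywhere, where $\rho>0$ and $J$ is continuous and nonnegative. Then $\rho\le\gamma_0$ and $\rho<1$. Moreover $J=H_\gamma$ at the continuity points of $H_\gamma$, where $\gamma^2=\gamma_0^2-\rho^2$.
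\end{lemma}

\begin{proof}
As $H_{\gamma_0}$ is bounded, the integrals of $J$ over unit intervals are bounded. So $J$, and its convolution with any probability measure, is a tempered distribution. Convolve both sides of the hypothesis with the law of $\sum\xi_a(E_a-1)$. If $\omega<\infty$, also apply $d/dy+\omega$, which turns $\chi$ into the unit mass at $0$. Taking Fourier transforms shows that the positive function
\[
e^{(\rho^2-\gamma_0^2)u^2/2}\prod_a(1+\xi_a^2u^2)^{-1}
\]
is tempered, so its integral over $[-x,x]$ grows at most polynomially. The product is $e^{-o(u^2)}$, because $\sum\xi_a^2<\infty$. Hence $\rho\le\gamma_0$.

Now $H_\gamma*\varphi_\rho=J*\varphi_\rho$, and taking Fourier transforms gives $J=H_\gamma$ as distributions. If $\rho=1$, then $\gamma=0$ and all $\xi_a=0$, so $J=\chi$. This contradicts the continuity of $J$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:window}]
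By Lemma~\ref{lem:vary} we may assume that
\[
\sigma/b\to\sigma_0\in[0,\infty),\qquad-m_t/(b\sqrt V)\to\kappa\in\mathbb R,\qquad m/\sqrt V\to m_0\in[-\infty,\infty].
\]
Suppose first that $m_0=\pm\infty$, so that we are in (II). By Chebyshev's inequality, $\Pr(\Delta>0)$ and $\Pr(Y>0)$ both tend to $1$ or both tend to $0$. Only the first case can occur at a minimum of $S$. Corollary~\ref{cor:01} and \eqref{eq:HR} then give both theorems.

Now let $m_0$ be finite and write $H=H_{\gamma_0}$. In (I) we have $m_0=0$, and in (II) we have $\omega=0$. So every $H_\gamma$ with $Y_\gamma\not\equiv0$ is positive and continuous at $m_0$. By \eqref{eq:tilt} and Lemma~\ref{lem:local},
\begin{equation}\label{eq:Fq}
F(q)q^{-n}\sim e^S\,\Omega\,H(m_0).
\end{equation}
In particular $F^*\asymp F(q)$ in both regimes.

Draw $\lambda$ from Fristedt's model conditioned to avoid $\mu$, and let $X_n=(|\lambda|-n)/b$. Apply \eqref{eq:tilt} at $t'=t-\beta/b$. Lemmas~\ref{lem:vary} and~\ref{lem:local} give
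\begin{equation}\label{eq:mgf}
\E e^{\beta X_n}=\frac{F(e^{-t'})e^{nt'}}{F(e^{-t})e^{nt}}\longrightarrow e^{\sigma_0^2\beta^2/2}\,\frac{H(m_0+\kappa\beta)}{H(m_0)}
\end{equation}
for every real $\beta$ with at most one exception. Hence $X_n$ converges in law to a variable $X$, and $\E e^{\beta X}$ equals the right side of \eqref{eq:mgf} for these $\beta$. By Corollary~\ref{cor:tail} and Fourier inversion, $X$ has a continuous density $g$, and $b\Pr(X_n=0)\to g(0)$. With \eqref{eq:Fq} this gives
\begin{equation}\label{eq:almost}
|\Av_n(\mu)|=\frac{e^S\Omega}{b}\big(H(m_0)g(0)+o(1)\big).
\end{equation}
Since $X$ is not constant, its moment generating function is strictly log-convex. As $H$ is log-concave, \eqref{eq:mgf} forces $\sigma_0>0$.

Put $\rho=|\kappa|/\sigma_0$, so that $W/V\to1-\rho^2$. We claim that $\rho\le\gamma_0$, that $\rho<1$, and that
\begin{equation}\label{eq:claim}
\sqrt{2\pi}\,\sigma_0H(m_0)g(0)=H_\gamma(m_0),\qquad\text{where }\gamma^2=\gamma_0^2-\rho^2.
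\end{equation}
If $\kappa=0$, then $X$ is normal and the claim is clear. Otherwise define $J$ by
\[
J(m_0+\kappa u)=\sqrt{2\pi}\,\sigma_0H(m_0)\,e^{\sigma_0^2u^2/2}g(\sigma_0^2u).
\]
By \eqref{eq:mgf} we have $H(m_0+\kappa\beta)=H(m_0)\int e^{\beta x-\sigma_0^2\beta^2/2}g(x)\,dx$. Substituting $x=\sigma_0^2u$ and completing the square turns this into $H=J*\varphi_\rho$. The claim now follows from Lemma~\ref{lem:deconv}.

Since $\sum\xi_a^2\le1-\rho^2$, Definition~\ref{def:Y} gives $y_{\ell+1-a}^2/V\to\xi_a^2$ for each $a$, with terms for $a>\ell$ read as zero. It also gives $\operatorname{Var}Y/V\to\gamma^2+\sum\xi_a^2>0$. By Lemma~\ref{lem:local},
\[
\E[\zeta^{\lceil Y\rceil};\,Y>0]\sim\Omega\,H_\gamma(m_0).
\]
Combining this with \eqref{eq:almost} and \eqref{eq:claim} proves \eqref{eq:main} in both regimes. In (II), dividing by \eqref{eq:HR} gives Theorem~\ref{thm:window}.
\end{proof}

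\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We may assume $n\geq|\mu|$, so that $n\to\infty$. Let $t=t_n$ and $\delta=\varepsilon/4$, and put $A=1/(e^t-1)$ and $A_0=1/(e^\tau-1)$.

\medskip\noindent\textbf{Case 1:} $n\geq(1+\varepsilon)N$. Eventually $t\le(1-\delta)\tau$. By \eqref{eq:tau2}, $\sum e^{td_i}\le A_0\le(1-\delta)A$ and $e^{td_i}\le A^{1-\delta}$. Take $\zeta=1-\alpha$ in \eqref{eq:Gamma}, with $\alpha=\delta A^{\delta-1}/2$. Then
\[
\Pr(\Delta>0)\le\Gamma\le\exp\Big(-\alpha A+\frac{\alpha(1-\delta)A}{1-\delta/2}\Big)\le e^{-\delta^2A^\delta/4}.
\]
Since $|\Av_n(\mu)|\le F(q)q^{-n}$, formula \eqref{eq:HR} gives $|\Av_n(\mu)|/p(n)\ll t^{-3/2}\Pr(\Delta>0)\to0$.

\medskip\noindent\textbf{Case 2:} $n\le(1-\varepsilon)N$. Eventually $t\geq(1+\delta)\tau$, so $A\le A_0/(1+\delta)$. By Chebyshev's inequality, $\sum B_j\le(1-\delta/2)A_0$ with probability tending to $1$.

Fix $R>0$ and put $\alpha=R/A_0$. Once $A_0$ is large, $\log(1+\alpha y^{1+\delta})\geq(1-\delta/4)\alpha y$ for all $1\le y\le A_0$. Indeed, this is elementary if $\alpha y\le\delta/2$, and otherwise the left side exceeds $R$. Apply it with $y=e^{\tau d_i}$, and use $\E e^{-\alpha G_i}\le1/(1+\alpha e^{td_i})$. By \eqref{eq:tau2},
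\[
\Pr\Big(\sum G_i\le(1-\delta/2)A_0\Big)\le e^{(1-\delta/2)R-(1-\delta/4)R}=e^{-\delta R/4}.
\]
As $R$ is arbitrary, $\Pr(\Delta>0)\to1$. Since $k\gg1/\tau\geq1/t$, Corollary~\ref{cor:01} applies.
\end{proof}

\subsection{Special cases}

The formula simplifies when no single $G_i$ carries a positive share of the variance and $n$ lies beyond the critical window.

\begin{corollary}\label{cor:gauss}
In Theorem~\ref{thm:main}, suppose that $x_\ell^2=o(V)$ and $(1-\zeta)^2V\to\infty$. Then
\[
|\Av_n(\mu)|\sim\frac{e^S}{2\pi w\sqrt{S_{tt}S_{ww}-S_{tw}^2}}.
\]
In particular, this formula counts the partitions of $n$ with fewer than $\ell$ distinct part sizes whenever $\ell\to\infty$ and $\ell\le(1-\varepsilon)\sqrt{6n}/\pi$.
\end{corollary}

\begin{proof}
Here $m=0$, $\omega=\infty$ and all $\xi_a=0$. So the expectation in \eqref{eq:main} is asymptotic to $\zeta/((1-\zeta)\sqrt{2\pi W})$. When $m=0$ we have $m_t=\zeta q^{-h}S_{tw}$ and $V=\zeta^2q^{-2h}S_{ww}$, which gives the formula.

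For a staircase, $x_i=1$ and $1-\zeta=w$. If $w\to0$ along a subsequence, then $S_t=0$ and $m\geq0$ give $n\sim\pi^2/(6t^2)$ and $\ell\geq(1+o(1))/t$. This contradicts the hypothesis on $\ell$, so $w\gg1$.
\end{proof}

\begin{example}
Take $t=t_n$ in Theorem~\ref{thm:window}. For $\mu=(k)$ with $e^{tk}\asymp1/t$ we have $W\sim V\sim x_1^2$, so
\[
|\Av_n((k))|/p(n)=\exp(-e^{-tk}/t)+o(1).
\]
This is the theorem of Erd\H{o}s and Lehner. For the staircase, $Y$ is normal, with $m=\ell-1/(e^t-1)$, $V\sim1/(2t)$ and $m_t\sim t^{-2}$. Thus
\[
W\sim\Big(\frac12-\frac3{\pi^2}\Big)\frac{\sqrt{6n}}\pi,
\]
which is the variance found by Goh and Schmutz.
\end{example}

\section{Partitions that contain $\mu$}\label{sec:contain}

Below the threshold it is containment that is rare, so we tilt in the other direction. In this section $\zeta=1+wq^{-\ell}$ with $w\geq0$. By \eqref{eq:Gamma}, the function $S=nt+\log P(q)+\log\Gamma$ becomes
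\begin{equation}\label{eq:S2}
S=(n-|\mu|)t+\log P(q)+\sum_{a\geq1}\log(1+wq^a)+\sum_{i=1}^\ell\log\frac{w+q^{i-1}}{w+q^{\ell+d_i}}.
\end{equation}
Every term is nonnegative, and $S$ attains a minimum when $n>|\mu|$. Define $\sigma$ and $Y$ by Definition~\ref{def:Y}, using these coordinates.

\begin{theorem}\label{thm:contain}
Let $n-|\mu|\to\infty$ and $n\le2N$. At any minimum of \eqref{eq:S2},
\[
p(n)-|\Av_n(\mu)|\sim\frac{e^S}{\sqrt{2\pi}\,\sigma}\,\E\big[\zeta^{\lceil Y\rceil};\,Y\le0\big].
\]
\end{theorem}

\begin{proof}
The hypotheses force $|\mu|\to\infty$. Now $S_w=-q^{-\ell}m/\zeta$. If $w=0$, then $t=t_n$ and $m\le0$, so $n\geq(1+o(1))N$. A log-concave variable is at most its mean with probability at least $1/e$, so the result follows from Theorem~\ref{thm:window} and \eqref{eq:HR}. We may therefore assume that $w>0$ and $m=0$. Put $K=1/t$ and $b=\sqrt K/t$. We check the inputs to the proof of Theorem~\ref{thm:main}.

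\medskip\noindent\textbf{The saddle point.} At the point $((n-|\mu|)^{-1/2},1)$ we have $S\ll\sqrt{n-|\mu|}$. At the minimum, the first three terms of \eqref{eq:S2} therefore give $t\asymp(n-|\mu|)^{-1/2}$ and $w\ll1$. The equation $S_w=0$ gives
\[
\sum_i\Big(\frac1{w+q^{\ell+d_i}}-\frac1{w+q^{i-1}}\Big)\le\frac1t .
\]
The terms are nonnegative, and those with $i\le1/t$ are at least $1/(w+q^\ell)-e$. So $w+q^\ell\asymp1$ if $\ell>1/t$, and this is trivial if $\ell\le1/t$.

For $a\in\mathbb Z$ let $R_a=(w+q^\ell)/(w+q^a)$. Then $x_i=R_{\ell+d_i}$ and $p_j=R_{\ell-j}$. We have $R_a\ll e^{-t|a|}$ for $a<0$, and $1-R_a\ll e^{-ta}$ for $0\le a<\ell$. Also $R_a(1-R_a)\gg1$ for $-2/t\le a\le-1/t$. Hence
\[
\sum_i(x_i-1)=A-\ell\ll K,\qquad K\ll V\ll K^2.
\]

\medskip\noindent\textbf{Variation in $t$.} Let $f_a=(1+t|a|)^3e^{t|a|/20}q^a/(w+q^a)$. Then $t^r\partial_t^r\log(w+q^a)\ll f_a$ for $r=1,2,3$. We have $f_aR_a\ll e^{-t|a|/2}$ for $a<0$, and $f_a\ll e^{-ta/2}$ for $0\le a\le\ell$. For $a=\ell+d_i$ we have $q^a/(w+q^a)\ll\min(1,x_iq^a)$, so $f_a\ll x_i^{1/4}e^{-t\ell/8}$. Therefore
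\begin{equation}\label{eq:f}
\sum_i\big(f_{\ell+d_i}+f_{\ell+d_i}^4\big)\ll e^{-t\ell/8}A\ll K,\qquad f_\ell A\ll K.
\end{equation}

Now change $t$ by $O(1/b)$. For the indices $a\geq0$ just considered, $w+q^a$ changes by a factor $1+O(f_a/\sqrt K)=1+o(1)$. For $a<0$ it changes by a factor $\exp(O(t|a|/\sqrt K))$. Summing these changes, and using $x_i^2\le2v_i+1$, gives
\[
\sum_i|v_i'-v_i|+\sum_j|p_j'-p_j|=o(V)+O(\sqrt K)=o(V).
\]
The derivative bounds persist on this interval. From \eqref{eq:S2} and \eqref{eq:f} we get $t^r\partial_t^rS\ll K$ for $r=2,3$. For $r=1,2$ we have $t^r\partial_t^rR_a\ll(f_a+f_\ell)R_a$. Since $x_i\le1+\sqrt{v_i}$, \eqref{eq:f} and Cauchy--Schwarz give $t^r\partial_t^rm\ll\sqrt{KV}$. Thus Lemma~\ref{lem:vary} holds, with its last sentence replaced by the statement that $1-1/\zeta=w/(w+q^\ell)$ changes by a factor $1+o(1)$.

\medskip\noindent\textbf{The limit law.} Let $\omega=\lim(1-1/\zeta)\sqrt V$. If $\omega<\infty$, take $\Omega=1$ and $\chi(y)=e^{\omega y}\mathbf 1_{y\le0}$. If $\omega=\infty$, take $\Omega=1/((1-1/\zeta)\sqrt V)$ and let $\chi$ be the unit mass at $0$. Lemma~\ref{lem:local} holds for the event $T\le0$ with the same proof. So does Lemma~\ref{lem:deconv}, with $\omega-d/dy$ in place of $d/dy+\omega$. In place of \eqref{eq:tilt} we have $(P-F)(q)\,q^{-n}=e^S\,\E^*[\zeta^\Delta;\,\Delta\le0]$.

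\medskip\noindent\textbf{The circle.} Let $\B$ be the event that fewer than $K/500$ good sizes are skipped, hit, or never visited by the scan. Then \eqref{eq:split} holds for $P-F$ and the event $\Delta\le0$. Since $\zeta\geq1$, we have $p_j\geq q^j$ and $1/x_i\geq q^{d_i}$. So under $\Pr^*$ each size $s\le1/t$ is skipped, hit, or never visited with conditional probability at least $1/e$. Hence $\Pr^*(\B)\ll e^{-cK}$. As $\Omega\gg1/K$, this gives
\[
|(P-F)(z)|\ll(P-F)(q)\big(e^{-cb^2\theta^2}+e^{-cK}\big).
\]
Since $be^{-cK}\to0$, Corollary~\ref{cor:tail} holds for $P-F$, with $F^*=(P-F)(q)$.

\medskip
The argument from \eqref{eq:Fq} onward uses only these inputs. Applying it to $P-F$, with $m_0=0$, completes the proof.
\end{proof}

\section*{Table of thresholds}

\begin{table}[!h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
$\mu$ & condition on $\tau$ & $N(\mu)$, asymptotically\\
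\hline
$(k)$ & $(e^\tau-1)e^{\tau(k-1)}=1$ & $\pi^2k^2/(6\log^2k)$\\
$(\ell,\ell-1,\dots,1)$ & $\ell(e^\tau-1)=1$ & $\pi^2\ell^2/6$\\
$d\times d$ square & $e^{\tau d}=2$ & $\pi^2d^2/(6\log^22)$\\
$a\times d$ rectangle & $e^{-\tau a}+e^{-\tau d}=1$ & $\pi^2/(6\tau^2)$\\
$(r\ell,\dots,2r,r)$, with $r\geq2$ fixed & $e^{(r-1)\tau\ell}\to r$ & $\pi^2(r-1)^2\ell^2/(6\log^2r)$\\
\hline
\end{tabular}
\caption{The weight at which a random partition starts to contain $\mu$.}\label{tab}
\end{table}

\begin{thebibliography}{99}
\bibitem{And} G. E. Andrews, \emph{Stacked lattice boxes}, Ann. Comb. 3 (1999), 115--130.
\bibitem{BM} J. Bloom and N. McNew, \emph{Counting pattern-avoiding integer partitions}, Ramanujan J. 55 (2021); arXiv:1908.03953.
\bibitem{BS1} J. Bloom and D. Saracino, \emph{Rook and Wilf equivalence of integer partitions}, European J. Combin. 71 (2018), 246--267.
\bibitem{BS2} J. Bloom and D. Saracino, \emph{On criteria for rook equivalence of Ferrers boards}, European J. Combin. 76 (2019), 199--207.
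\bibitem{Can} E. R. Canfield, \emph{From recursions to asymptotics: on Szekeres' formula for the number of partitions}, Electron. J. Combin. 4(2) (1997), R6.
\bibitem{CCS} E. R. Canfield, S. Corteel and C. D. Savage, \emph{Durfee polynomials}, Electron. J. Combin. 5 (1998), R32.
\bibitem{EL} P. Erd\H{o}s and J. Lehner, \emph{The distribution of the number of summands in the partitions of a positive integer}, Duke Math. J. 8 (1941), 335--345.
\bibitem{FS} D. Foata and M.-P. Sch\"utzenberger, \emph{On the rook polynomials of Ferrers relations}, Colloq. Math. Soc. J\'anos Bolyai 4 (1970), 413--436.
\bibitem{Fri} B. Fristedt, \emph{The structure of random partitions of large integers}, Trans. Amer. Math. Soc. 337 (1993), 703--735.
\bibitem{GS} W. M. Y. Goh and E. Schmutz, \emph{The number of distinct part sizes in a random integer partition}, J. Combin. Theory Ser. A 69 (1995), 149--158.
\bibitem{Hw} H.-K. Hwang, \emph{Limit theorems for the number of summands in integer partitions}, J. Combin. Theory Ser. A 96 (2001), 89--126.
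\bibitem{Mac} P. A. MacMahon, \emph{Divisors of numbers and their continuations in the theory of partitions}, Proc. London Math. Soc. (2) 19 (1921), 75--113.
\bibitem{MPP} S. Melczer, G. Panova and R. Pemantle, \emph{Counting partitions inside a rectangle}, SIAM J. Discrete Math. 34 (2020); arXiv:1805.08375.
\bibitem{Rom} D. Romik, \emph{Partitions of $n$ into $t\sqrt n$ parts}, European J. Combin. 26 (2005), 1--17.
\bibitem{Sch} I. J. Schoenberg, \emph{On P\'olya frequency functions I}, J. Analyse Math. 1 (1951), 331--374.
\bibitem{Sko} I. M. Skovgaard, \emph{Saddlepoint expansions for conditional distributions}, J. Appl. Probab. 24 (1987), 875--887.
\bibitem{Sz} G. Szekeres, \emph{Some asymptotic formulae in the theory of partitions II}, Quart. J. Math. Oxford (2) 4 (1953), 96--111.
\bibitem{Ver} A. M. Vershik, \emph{Statistical mechanics of combinatorial partitions, and their limit shapes}, Funct. Anal. Appl. 30 (1996), 90--105.
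\end{thebibliography}

\end{document}
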